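# A short proof of Panraksa's theorem on the group determinants of $C_p\times C_p$, with a sharper bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $e(p)$ be the least $e\ge1$ such that every multiple of $p^e$ is an integer group determinant of $C_p\times C_p$. For primes $p\ge7$, Panraksa determined $e(p)$ from the units of $\mathbb Z[\zeta_p]$ and proved $e(p)\le 7(p+1)/4$. We give a short proof of his whole theorem. It does not use his description of the possible families of character values. It also gives the bound $e(p)\le (3p+5)/2+\sqrt{2p-9}$.

## 1. Introduction

Let $p\ge7$ be prime and let $G=C_p\times C_p$. For $F=\sum a_gg\in\mathbb Z[G]$ put $\Theta(F)=\det(a_{gh^{-1}})$. Let $S$ be the set of these determinants, and let $e(p)$ be the least $e\ge1$ with $p^e\mathbb Z\subseteq S$.

The bound $e(p)\ge p+3$ follows from work of Trafford and of Mossinghoff and Pinner (see [P, §1] and [MP, Theorem 2.1]). Mossinghoff and Pinner proved $e(p)\le2p+2$, and $e(p)\le p+5$ for $p=7,11,13$ [MP, Theorems 2.3 and 4.2]. Panraksa found $e(7)=12$ in [P7] and then determined $e(p)$ in general in [P].

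To state his result, let $\zeta$ be a primitive $p$th root of unity, and put
$$R=\mathbb Z[\zeta],\qquad A=\mathbb F_p[T]/(T^{p-1}).$$
The series $\exp$ and $\log$, truncated after degree $p-2$, are inverse isomorphisms between the groups $TA$ and $1+TA$. For $g\in A^\times$ write
$$\log\bigl(g/g(0)\bigr)=\sum_{j=1}^{p-2}c_j(g)T^j .$$
Each $c_j$ is a homomorphism $A^\times\to\mathbb F_p$. Since $R/pR=\mathbb F_p[z]/((z-1)^{p-1})$, the substitution $\zeta\mapsto e^T$ defines a surjection $\rho:R\to A$ with kernel $pR$. We call $\rho(\alpha)$ the *residue* of $\alpha$, and write $c_j(u)$ for $c_j(\rho(u))$.

Define two subsets of $\{1,\dots,(p-3)/2\}$:
$$\mathcal I^u=\{i: c_{2i}(u)=0\text{ for all }u\in R^\times\},\qquad \mathcal I_p=\{i: B_{2i}\equiv0 \bmod p\},$$
where the $B_n$ are the Bernoulli numbers. An integer $r\ge1$ is *admissible* for a set $\mathcal I$ if $(2r+1)i>r(p-1)$ for every $i\in\mathcal I$ divisible by $r$. Let $r^u$ and $r_p$ be the least admissible integers for $\mathcal I^u$ and $\mathcal I_p$. Let $h^+$ be the class number of $\mathbb Q(\zeta+\zeta^{-1})$, and let $\operatorname{ord}_p(\ell)$ be the order of $\ell$ modulo $p$.

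**Theorem.** *Let $p\ge7$ be prime.*

**(a)** *Every multiple of $p^{p+3+2r^u}$ lies in $S$. In particular, so does every multiple of $p^{p+3+2r_p}$.*

**(b)** *Let $m$ be an integer prime to $p$ with $\ell^{\operatorname{ord}_p(\ell)}\nmid m$ for every prime $\ell\mid m$. If $1\le N<p+3+2r^u$, then $\pm p^Nm\notin S$.*

**(c)** *$e(p)=p+3+2r^u\le\lfloor7(p+1)/4\rfloor$.*

**(d)** *If $p\nmid h^+$, then $\mathcal I^u=\mathcal I_p$, so $r^u=r_p$ and $e(p)=p+3+2r_p$.*

**(e)** *$e(p)\le(3p+5)/2+\sqrt{2p-9}$.*

Parts (a)–(d) are Theorem A of [P], where (b) is stated for $p+3\le N\le2p-2$. Part (e) is new and lowers the leading constant from $7/4$ to $3/2$. Theorems B–D of [P], on cofactors and densities, are separate results and are not treated here.

### What is simpler

To my knowledge, the proof in [P] is the only previous one. It first determines exactly which families of character values come from $\mathbb Z[G]$. This takes Hoechsmann's integral reconstruction from projections, expansions modulo $(1-\zeta)^p$, moment and augmentation conditions, and a lifting lemma [P, Lemmas 2.2–2.5]. Both halves of the theorem are then derived from that description. We neither use nor reprove it.

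- For (a), we write down the required element of $\mathbb Z[G]$, in formula (4), and evaluate it.
- For (b), we take the logarithm of the Taylor polynomial of $F(e^X,e^Y)$. One weight argument covers the cases separated in [P, Lemmas 4.3–4.7]. Complex conjugation then gives $p^2\mid F(1,1)$.
- For the bounds, we count the multiple roots of one polynomial. This shows that a run of consecutive elements of $\mathcal I_p$ has length $O(\sqrt p)$.

Several ideas are kept from [P]: the eigenspace description of unit residues, counting the roots of a logarithmic coefficient, lowering exponents by $b^p=b$, and normalizing by a group element. Step 1 in Section 4 is the standard valuation argument, as in [MP]. Adding multiples of subgroup sums is also a standard device, used in [MP].

### Standard facts

Put $\mathfrak p=(\zeta-1)R$, with valuation $v$. For $1\le a\le p-1$, let $u_a=1+\zeta+\dots+\zeta^{a-1}$, which is a unit. We use four classical facts, all found in [W].

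- **(F1)** $pR=\mathfrak p^{p-1}$, and $\mathfrak p$ has norm $p$. A prime ideal above $\ell\ne p$ has norm $\ell^{\operatorname{ord}_p(\ell)}$ (Lemma 1.4, Theorem 2.13).
- **(F2)** Every unit of $R$ is a power of $\zeta$ times a real unit (Proposition 1.5).
- **(F3)** The group generated by $\pm\zeta$ and the $u_a$ has index $h^+$ in $R^\times$ (Lemma 8.1 and Theorem 8.2, with (F2)). This is needed only for (d).
- **(F4)** $\mathcal I_p$ is empty for $p<37$ (Kummer).

Under $\rho$, the automorphism $\sigma_a:\zeta\mapsto\zeta^a$ becomes $T\mapsto aT$. For $0\le n\le p-1$, we have $v(\alpha)\ge n$ exactly when $T^n$ divides $\rho(\alpha)$.

Write elements of $\mathbb Z[G]$ as polynomials $F(x,y)$, with $x^p=y^p=1$. Put
$$F_b=F(\zeta,\zeta^b)\quad(0\le b<p),\qquad F_\infty=F(1,\zeta).$$
Diagonalizing the group matrix and collecting Galois conjugates gives
$$\Theta(F)=\prod_{a,b=0}^{p-1}F(\zeta^a,\zeta^b)=F(1,1)\,\operatorname{Nm}(F_\infty)\prod_{b=0}^{p-1}\operatorname{Nm}(F_b).\tag{1}$$
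Here $\operatorname{Nm}$ is the norm from $\mathbb Q(\zeta)$ to $\mathbb Q$. It is nonnegative, so a generator of $\mathfrak p^n$ has norm $p^n$.

## 2. Residues of units

Let $J$ be the set of $j\in\{1,\dots,p-2\}$ such that $c_j$ vanishes on $R^\times$. We have $\log\rho(\zeta)=T$, and the residue of a real unit is even in $T$. So (F2) gives
$$J=\{3,5,\dots,p-2\}\cup\{2i:i\in\mathcal I^u\}.\tag{2}$$

**Lemma 1.**

1. *An element $g\in A^\times$ is the residue of a unit if and only if $c_j(g)=0$ for all $j\in J$.*
2. *The ideal $\mathfrak p$ has a generator $\pi$ with $\rho(\pi)=T$ and $\sigma_a(\pi)\equiv a\pi\pmod{p\mathfrak p}$ for $1\le a\le p-1$.*
3. *$\mathcal I^u\subseteq\mathcal I_p$, with equality if $p\nmid h^+$. In particular $r^u\le r_p$.*

*Proof.* Let $\gamma\in\{2,\dots,p-1\}$ be a primitive root modulo $p$.

(1) Since $\rho(u_a^p)=a$, we have $\rho(R^\times)=\mathbb F_p^\times\cdot\exp V$ for some subspace $V$ of $TA$. This subspace is stable under $T\mapsto\gamma T$, which acts on $T,\dots,T^{p-2}$ with distinct eigenvalues. Hence $V$ is spanned by monomials. By the definition of $J$, these are the $T^j$ with $j\notin J$.

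(2) The series $E(T)=(e^T-1)/T$ has $p$-integral coefficients up to degree $p-2$, so it defines an element of $A^\times$. Summing a geometric series gives $\rho(u_a)=aE(aT)/E(T)$, and so
$$c_j(u_a)=(a^j-1)\,c_j(E).\tag{3}$$
Taking $a=\gamma$ shows that $c_j(E)=0$ for all $j\in J$. By part 1, $E=\rho(\varepsilon)$ for some unit $\varepsilon$. Put $\pi=(\zeta-1)/\varepsilon$. Then $\rho(\pi)=T$, and $\sigma_a(\pi)/\pi=u_a\varepsilon/\sigma_a(\varepsilon)$ has residue $a$.

(3) From $TE'/E=T/(e^T-1)+T-1$ we get $2i\,c_{2i}(E)=B_{2i}/(2i)!$. Thus $i\in\mathcal I_p$ exactly when $c_{2i}(E)=0$, and we have just seen that this holds for $i\in\mathcal I^u$. Conversely, let $i\in\mathcal I_p$. Then $c_{2i}$ vanishes on $\pm\zeta$ and, by equation (3), on every $u_a$. By (F3), $h^+c_{2i}$ vanishes on $R^\times$. So $i\in\mathcal I^u$ if $p\nmid h^+$. ∎

The element $\pi$ is a global substitute for Dwork's uniformizer of $\mathbb Q_p(\zeta)$.

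Call an integer $t\ge2$ **good** if
$$\nu t\ge p\quad\text{for every integer }\nu\ge1\text{ with }\nu(t-1)\in J.$$
By (2), we have the following.

- *The integer $2r+1$ is good if and only if $r$ is admissible for $\mathcal I^u$.* To see this, put $i=\nu r$.
- *No even $t<p$ is good.* Take $\nu=3$ if $t=2$, and $\nu=1$ if $t\ge4$.

Both halves of the proof are modelled on the polynomial $X-Y^t$. Along the line $(X,Y)=(T,bT)$,
$$\log\frac{X-Y^t}{X}=-\sum_{\nu\ge1}\frac{b^{\nu t}}{\nu}\,T^{\nu(t-1)}.$$
To obtain the residue of a unit, we must cancel the terms whose degree lies in $J$. We shall see that this is possible when $\nu t\ge p$ and impossible when $\nu t<p$.

## 3. The construction

**Proposition 2.** *If $t$ is good, then $p^{p+t+2}\mathbb Z\subseteq S$.*

*Proof.* Put
$$w(X,Y)=\sum_{\nu:\ \nu(t-1)\in J}\frac1\nu\,X^{p-1-\nu}\,Y^{\nu t-(p-1)}\in\mathbb F_p[X,Y].$$
All exponents are positive, because $\nu\le p-2$ and $t$ is good. By Fermat's little theorem, for every $b\in\mathbb F_p$, including $b=0$,
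$$w(T,bT)=\sum_{\nu:\ \nu(t-1)\in J}\frac{b^{\nu t}}\nu\,T^{\nu(t-1)}.$$
Lift $\sum_{k=0}^{p-2}w^k/k!$ to a polynomial $W\in\mathbb Z[X,Y]$ with $W(0,Y)=1$.

Every element of $\mathfrak p$ is the value at $\zeta$ of an integer polynomial vanishing at $1$. Write $\pi=\lambda(\zeta)$ in this way. By Lemma 1(2), $\lambda(\zeta^b)\equiv b\pi\pmod{p\mathfrak p}$ for $0\le b<p$. Define
$$Q(x,y)=\bigl(\lambda(x)-\lambda(y)^t\bigr)\,W\bigl(\lambda(x),\lambda(y)\bigr).$$
Then $Q(1,1)=0$, $Q_\infty=-\pi^t$, and
$$Q_b\equiv\pi\,(1-b^t\pi^{t-1})\,W(\pi,b\pi)\pmod{p\mathfrak p}.$$

The residue of $(1-b^t\pi^{t-1})W(\pi,b\pi)$ has logarithm $\log(1-b^tT^{t-1})+w(T,bT)$. This has no term $T^j$ with $j\in J$. By Lemma 1(1), there is a unit $\eta_b$ with the same residue, so $Q_b\equiv\pi\eta_b\pmod{p\mathfrak p}$. Write
$$\pi\eta_b=Q_b+p\,g_b(\zeta),\qquad g_b\in\mathbb Z[z],\quad g_b(1)=0.$$

Let $\Phi(z)=1+z+\dots+z^{p-1}$. For $n\in\mathbb Z$, put
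$$F=Q+\sum_{b=0}^{p-1}g_b(x)\,\Phi(x^{-b}y)+n\,\Phi(x)\Phi(y).\tag{4}$$
The polynomial $\Phi$ equals $p$ at $1$ and vanishes at the other $p$th roots of unity. Therefore
$$F(1,1)=np^2,\qquad F_\infty=-\pi^t,\qquad F_b=\pi\eta_b.$$
By (1), $\Theta(F)=np^2\cdot p^t\cdot p^p$. ∎

For a regular prime, $t=3$ is good and $w=0$, so one can simply take $Q=\lambda(x)-\lambda(y)^3$.

## 4. The obstruction

**Proposition 3.** *Suppose that $\Theta(F)=\pm p^Nm$, where $m$ is as in part (b) and $1\le N\le2p-2$. Then $N\ge p+3+2r^u$.*

*Proof.* **Step 1: valuations.** Put $s=F(1,1)$, and let $\delta$ run over $0,\dots,p-1,\infty$. By (1), (F1) and the hypothesis on $m$, each $F_\delta$ generates a power of $\mathfrak p$, and
$$N=v_p(s)+\sum_\delta v(F_\delta).$$
Since $N\ge1$ and every $F_\delta\equiv s\pmod{\mathfrak p}$, we have $p\mid s$.

Let $f\in\mathbb F_p[X,Y]$ be the Taylor polynomial of $F(e^X,e^Y)$ through total degree $p-2$, reduced modulo $p$. Then
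$$\rho\bigl(F(\zeta^a,\zeta^b)\bigr)=f(aT,bT).$$
The constant term of $f$ is zero. Its linear part is nonzero, since otherwise $N\ge1+2(p+1)$.

Automorphisms of $G$ preserve $\Theta$, and they realize every invertible linear substitution in $f$. So we may assume that the linear part of $f$ is $X$. Then $v(F_b)=1$ for $0\le b<p$, and $t=v(F_\infty)$ is at least $2$. Thus
$$N=v_p(s)+p+t.\tag{5}$$
In particular $t\le p-3$, and so $f(0,Y)=cY^t+(\text{higher terms})$ with $c\ne0$.

**Step 2: $t$ is good.** Let $z$ be an indeterminate, and write
$$f(T,zT)/T=1+cz^tT^{t-1}+h(z,T).$$
Give $z^kT^j$ the weight $tj-(t-1)k$. A monomial $X^iY^k$ of $f$ contributes $z^kT^{i+k-1}$, of weight $t(i-1)+k$. This weight is zero for $X$ and $Y^t$, and positive for every other monomial of $f$. Weights add under multiplication. Hence, in $A[z]$,
$$\log\bigl(f(T,zT)/T\bigr)=\log(1+cz^tT^{t-1})+(\text{terms of positive weight}).\tag{6}$$

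Suppose that $j=\nu(t-1)\in J$ and $\nu t<p$. Let $D(z)$ be the coefficient of $T^j$ in (6). The monomial $z^kT^j$ has positive weight exactly when $k<\nu t$. So $D$ has degree exactly $\nu t$, with leading coefficient $(-1)^{\nu-1}c^\nu/\nu$.

On the other hand, $F_b/\pi$ is a unit whose residue is congruent to $f(T,bT)/T$ modulo $T^{p-2}$. We have $j\le p-3$, since $j=t-1$ if $\nu=1$ and $j\le p-1-\nu$ in general. Therefore
$$D(b)=c_j(F_b/\pi)=0\qquad(0\le b<p).$$
A nonzero polynomial of degree less than $p$ cannot have $p$ roots. Thus $t$ is good. As $t<p$, it follows that $t$ is odd and $t\ge2r^u+1$.

**Step 3: $p^2\mid s$.** Since $t\ge3$, the quadratic part of $f$ has the form $X(\alpha X+\beta Y)$. Multiplying $F$ by $x^{-\alpha}y^{-\beta}$ removes it, and changes neither $s$ nor the ideals $F_\delta R$. So we may assume that $f$ has no quadratic part. Put
$$H=F(x,y)+F(x^{-1},y^{-1}).$$

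Each $F_\delta$ is a unit times an odd power of $\zeta-\zeta^{-1}$. By (F2), $\overline{F_\delta}=-\zeta^kF_\delta$ for some $k$ depending on $\delta$. Then $H_\delta=F_\delta+\overline{F_\delta}=(1-\zeta^k)F_\delta$, so
$$H_\delta=0\quad\text{or}\quad v(H_\delta)=v(F_\delta)+1.\tag{7}$$

For $0\le b<p$, the residue of $H_b$ is $f(T,bT)+f(-T,-bT)$, which is divisible by $T^3$. As $v(F_b)=1$, (7) forces $H_b=0$. Taking Galois conjugates, we see that $(x-1)H$ vanishes at every character of $G$. Hence $xH=H$, that is, $H=\Phi(x)g(y)$ with $g\in\mathbb Z[y]$.

Now $H_\infty=p\,g(\zeta)$ lies in $\mathfrak p^{p-1}$, and $t+1<p-1$. So (7) forces $g(\zeta)=0$, and hence $p\mid g(1)$. Therefore $2s=H(1,1)=p\,g(1)$ is divisible by $p^2$.

By (5), $N\ge2+p+(2r^u+1)$. ∎

## 5. Runs of irregular indices

**Lemma 4.** *Let $k\ge2$ and $L\ge0$. If the $L$ integers $k,k+1,\dots,k+L-1$ lie in $\mathcal I_p$, then $L(L+1)\le2k-3$.*

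Panraksa's bound [P, Lemma 4.9] counts the distinct roots of an auxiliary polynomial. We count multiple roots, in the spirit of Stepanov [S], using a higher-order Bernoulli polynomial of Nörlund [N].

*Proof.* We may assume $L\ge1$. Put $n=2k+2L-1$, so that $n\le p-2$. Let $B\in A$ be the reduction of $T/(e^T-1)=\sum B_jT^j/j!$. Since $B_j=0$ for odd $j\ge3$, the hypothesis says that $B$ has no terms with degree in $[2k-1,n]$.

Differentiating $T/(e^T-1)$ gives $TB'=(1-T)B-B^2$. Hence
$$B^{\mu+1}=(1-T)B^\mu-\frac1\mu\,T(B^\mu)'\qquad(1\le\mu<p).$$
By induction, $B^\mu$ has no terms with degree in $[2k-2+\mu,\,n]$ for $1\le\mu\le L$. This also holds for $\mu=0$.

For $a=0,1,\dots,L$, the series $B^Le^{aT}=B^{L-a}(B+T)^a$ is a linear combination of the $T^{L-\mu}B^\mu$ with $0\le\mu\le L$. So it has no terms with degree in $[2k-2+L,\,n]=[n-L-1,\,n]$.

Write $[T^n]$ for the coefficient of $T^n$, and consider
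$$P(z)=[T^n]\,B^Le^{zT}\in\mathbb F_p[z].$$
Its leading term is $z^n/n!$. Its derivatives satisfy
$$P^{(d)}(a)=[T^{n-d}]\,B^Le^{aT}=0\qquad(0\le a\le L,\ \ 0\le d\le L+1).$$
As $n<p$, Taylor's formula shows that $P$ has $L+1$ distinct roots of multiplicity at least $L+2$. Hence $(L+1)(L+2)\le2k+2L-1$, which is the claim. ∎

**Corollary 5.** *The number $p+3+2r_p$ is at most each of*
$$\frac{3p+5}2+\sqrt{2p-9},\qquad\frac{7(p+1)}4,\qquad 2p-2.$$

*Proof.* Put $k=\lceil(p-1)/4\rceil$, so that $2\le k\le(p+1)/4$. Let $r=k+L$ be the least integer $\ge k$ outside $\mathcal I_p$. Any multiple $i\in\mathcal I_p$ of $r$ is at least $2r$, and so
$$(2r+1)i\ge r(4r+2)>r(p-1).$$
Thus $r$ is admissible for $\mathcal I_p$. By Lemma 4, $(2L+1)^2\le8k-11\le2p-9$. Therefore
$$p+3+2r_p\le p+3+2k+2L\le\frac{3p+5}2+\sqrt{2p-9}.$$

For $p\ge37$ we have $(p-3)^2-16(2p-9)=p^2-38p+153>0$. The right side is then at most
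$$\frac{3p+5}2+\frac{p-3}4=\frac{7(p+1)}4\le2p-2.$$
For $7\le p<37$, (F4) gives $r_p=1$, and $p+5\le\min\{7(p+1)/4,\ 2p-2\}$. ∎

## 6. Proof of the theorem

By Lemma 1(3), $r^u\le r_p$. Proposition 2 with $t=2r^u+1$ gives (a).

By Corollary 5, $p+3+2r^u\le2p-2$. So Proposition 3 applies to every $N$ in (b), and proves (b).

Part (a), together with (b) for $m=1$, gives $e(p)=p+3+2r^u$. Corollary 5 then gives the bounds in (c) and (e). Finally, (d) follows from Lemma 1(3). ∎
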